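\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{The Riemann surface of a chaotic solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complex time, branching of solutions, Green function, parabolic Riemann surface, holonomy, entropy, unstable manifolds}

\begin{abstract}
We relate the entropy of an analytic differential equation in real time to the conformal type of its solutions in complex time. Let the real flow of a holomorphic vector field on an open subset of $\C^n$ preserve a compactly supported ergodic measure of entropy $h>0$, with $k$ positive Lyapunov exponents. We show that, for almost every initial condition, the holonomy covering of the complex leaf carries a Green function, which decays along the real trajectory at an exponential rate at least $h/(k+1)$. Chaos is therefore impossible when these Riemann surfaces are parabolic. In particular, a system whose solutions have a bounded number of branches, with arbitrary singularities on a set of capacity zero, has zero topological entropy on every compact invariant set. The same is true after multiplying the vector field by any holomorphic function. This confirms the expectation, formed on numerical evidence, that chaos requires either unbounded branching or a large set of singularities. A quadratic vector field on $\C^3$ shows that the second alternative occurs, and that for $k=1$ the rate is correct up to a factor of two.
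\end{abstract}

\maketitle

\section{Introduction}

An analytic system of differential equations
\begin{equation}\dot x=X(x),\qquad x\in U\subset\C^n,\label{ode}\end{equation}
can be read in two ways. For real time it defines a flow, and one asks whether the motion is regular or chaotic. For complex time each solution spreads over a Riemann surface, and one asks about its singularities and its branches. Since the work of Kovalevskaya on the top \cite{Ko}, simplicity in the second sense has served to detect simplicity in the first. She asked that the solutions be meromorphic. Painlev\'e asked only that they be single-valued, which allows essential singularities, and later tests allow algebraic branch points as well \cite{RDG}.

Behind these tests lies the belief that a chaotic solution must have a complicated Riemann surface. The evidence has been mostly formal and numerical. Tabor and Weiss found logarithmic branch points in the Lorenz system \cite{TW}, and Chang, Tabor and Weiss saw the singularities of the H\'enon-Heiles system accumulate on natural boundaries \cite{CTW}. For systems having only algebraic singularities, Bountis, Drossos and Percival observed infinitely many sheets in the nonintegrable cases, and finitely many in the integrable cases they examined \cite{BDP}. Calogero, G\'omez-Ullate, Santini and Sommacal proposed to explain chaos as travel on such surfaces \cite{CGSS}; see also \cite{GT}. But, as Viswanath and \c{S}ahuto\u{g}lu point out in \cite{VS}, the local nature of the singularities is unlikely to be the explanation, since planar systems have the same singularities and no chaos. One is left with a global problem: \emph{what does chaos force on the Riemann surface of a solution, and in particular, can a chaotic system have finitely branched solutions with isolated singularities?}

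The earlier rigorous results that we know are of a different kind. Ziglin \cite{Zi} starts from branching and deduces that first integrals do not exist. Fiedler \cite{Fi}, extending work of Ushiki, shows that an orbit connecting equilibria with real nonresonant spectra is not an entire function. For geodesic flows, Lempert and Sz\H{o}ke \cite{LS} bound the curvature from below, and so the Lyapunov exponents from above, in terms of the width of the strips to which the geodesics extend in an adapted complex structure. The non-Stein bundles of Skoda and Demailly \cite{Sk}, \cite{De} rest on a related conflict between the growth of an automorphism and analyticity in a time variable. None of these results constrains the branching of a chaotic system.

The answer given here is in terms of potential theory. Let $\Sigma_z$ be the holonomy covering of the complex leaf of \eqref{ode} through $z$; for a generic $z$ it is simply the leaf. The real trajectory of $z$ lifts to a path $c_z(T)$ in $\Sigma_z$. Suppose that the real flow preserves a compactly supported ergodic measure of entropy $h>0$, with $k$ positive Lyapunov exponents. We prove (Theorem~\ref{thm:main}) that for almost every $z$ the surface $\Sigma_z$ has a Green function $g$, and that
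\begin{equation}\limsup_{T\to+\infty}\frac1T\log g\big(c_z(0),c_z(T)\big)\leq-\frac{h}{k+1}.\label{main}\end{equation}
No hyperbolicity of the flow is assumed, and nothing is assumed on the singularities. The existence of a Green function is not affected by removing a set of capacity zero, nor by passing to a finite covering. Hence the second half of the problem has a negative answer: a system with boundedly many branches, whose singularities (essential or not) form sets of capacity zero, has zero entropy (Theorem~\ref{thm:branches}).

The proof goes through an intermediate quantity, which measures how well the smallness of a polynomial propagates along a trajectory. In a first step we show that smallness propagates at least as well as the Green function predicts, not only on the trajectory itself but on all nearby ones. This is where the holonomy covering comes in.

In a second step we show that positive entropy prevents good propagation. After a time $T$, a piece of unstable manifold, thickened by the flow, covers a fixed polydisk of $\C^{k+1}$ about $e^{hT}$ times. This gives enough freedom to build an auxiliary polynomial which is extremely small at time $0$, but cannot be small on all these sheets at time $T$. The counting of unstable disks follows Newhouse \cite{Ne} and Ledrappier and Young \cite{LY}. The combination of an auxiliary polynomial with a Schwarz lemma on a parabolic leaf is borrowed from the arithmetic algebraization theorems of the Chudnovskys \cite{Ch} and of Bost \cite{Bo}.

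The last section treats changes of time, systems with a smooth invariant measure, and an example showing how far the results can be improved.

\section{Preliminaries}

\subsection{Some conventions}
Throughout, $X$ is a holomorphic vector field on an open set $U\subset\C^n$, $\varphi_t$ is its local flow, and $K\subset U$ is a compact set invariant under $\varphi_t$ for all real $t$. A real analytic system is included by complexifying it. Entropy, ergodicity and Lyapunov exponents always refer to real time, and exponents are counted with their complex multiplicities. We use the maximum norm on $\C^n$.

We fix a compact neighbourhood $K'\subset U$ of $K$, and constants $\delta>0$ and $M_0\geq1$, such that $\varphi_t(z)$ is defined and satisfies $|\varphi_t(z)|\leq M_0$ for all $z\in K'$ and all complex $t$ with $|t|\leq10\delta$. A solution starting in $K$ is then holomorphic in the strip $|\mathrm{Im}\,t|<10\delta$.

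\subsection{The leaves and their holonomy coverings}
The vector field defines a foliation by Riemann surfaces on $\{X\neq0\}$. Let $L_z$ be the leaf through $z$. Its \emph{holonomy covering} $\Pi:\Sigma_z\to L_z$ is the covering associated to the subgroup of loops with trivial holonomy. For $z\in K$ with $X(z)\neq0$, the solution lifts to a holomorphic map
$$c=c_z:\{|\mathrm{Im}\,t|<10\delta\}\longrightarrow\Sigma_z,\qquad \Pi(c(t))=\varphi_t(z).$$
The reason for using $\Sigma_z$ is that its compact parts can be pushed to the neighbouring leaves. We need a holomorphic form of this standard fact.

\begin{lemma}\label{lem:stab}
Let $z\in K$ with $X(z)\neq0$, let $T>0$, and let $R$ be the closed $9\delta$-neighbourhood of $[0,T]$ in $\C$. Let $\Omega$ be a relatively compact domain of $\Sigma_z$ containing $c(R)$. For $z'$ close to $z$, there exist a holomorphic map $\Pi':\Omega\to U$ and a holomorphic function $e$ near $R$ such that
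$$\Pi'(c(t))=\varphi_{t+e(t)}(z'),\qquad t\in R.$$
Moreover $\Pi'\to\Pi$ uniformly on $\Omega$, and $e\to0$ uniformly on $R$, as $z'\to z$.
\end{lemma}

\begin{proof}
The surface $\Sigma_z$ is noncompact, since $\Pi$ is a nonconstant holomorphic map to $\C^n$. The components of $X\circ\Pi$ have no common zero, so there is a holomorphic row vector $\beta$ on $\Sigma_z$ with $\beta\cdot(X\circ\Pi)=1$. The hyperplanes
$$H_p=\{x:\ \beta(p)\cdot(x-\Pi(p))=0\}$$
are transverse to $X$ at $\Pi(p)$, and depend holomorphically on $p$.

Flow $z'$ for a short time to a point of $H_{c(0)}$. Let $\Pi'(p)\in H_p$ be the image of this point under the holonomy along the projection of a path from $c(0)$ to $p$. By the definition of $\Sigma_z$, the germ of this holonomy does not depend on the path. Covering $\overline\Omega$ by finitely many small disks, we see that $\Pi'$ is well defined on $\Omega$ for all $z'$ in a neighbourhood of $z$. It is holomorphic in $(p,z')$ by the implicit function theorem, and equals $\Pi$ for $z'=z$. Finally, for $t\in R$ the condition $\varphi_{t+e}(z')\in H_{c(t)}$ has a unique small solution $e=e(t)$, and the resulting point is the holonomy image along the segment from $0$ to $t$.
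\end{proof}

\subsection{Green functions}
A connected Riemann surface $S$ is \emph{parabolic} if every positive superharmonic function on it is constant. Otherwise it has a Green function $g_S(p,q)$. For a parabolic surface we set $g_S\equiv+\infty$. We use the following classical facts; see \cite{AS}.
\begin{itemize}
\item If $f:S\to S'$ is holomorphic and nonconstant, then $g_S(p,q)\leq g_{S'}(f(p),f(q))$. In particular $S'$ is parabolic if $S$ is.
\item The plane is parabolic. The complement of a closed set of capacity zero (for instance a closed countable set) in a parabolic surface is connected and parabolic.
\item A finite connected covering of a parabolic surface is parabolic.
\end{itemize}

\subsection{Unstable manifolds}
Let $\mu$ be an ergodic probability measure on $K$ with entropy $h>0$. Then $X\neq0$ almost everywhere. The derivative of the flow is $\C$-linear, so the sum $E^u(y)$ of the Oseledets spaces with positive exponents is a complex subspace. We call its dimension $k$.

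By \cite{PS}, the map $\varphi_t$ is ergodic for all but countably many real $t$. Let $L>0$ be such that $F=\varphi_L$ is ergodic. Cutting off $X$ outside $K'$, we may regard $F$ as a smooth diffeomorphism of a compact manifold, which agrees with $\varphi_L$ near $K$. Let $W^u(y)$ be the unstable manifold of $y$, with its intrinsic distance $d^u$ and balls $B^u(y,r)$.

\begin{theorem}\label{thm:LY} \cite{Pe}, \cite{Ru}, \cite[Lemma 3.1.1 and Corollary 5.3]{LY}
We have $k\geq1$, and the following holds.
\begin{enumerate}
\item There exist $\lambda>0$ and measurable functions $r(y)>0$, $C(y)\geq1$ such that, for almost every $y$, the ball $B^u(y,r(y))$ is a submanifold tangent at $y$ to $E^u(y)$, and
$$d^u(F^{-i}y,F^{-i}y')\leq C(y)e^{-\lambda i}d^u(y,y'),\qquad y'\in B^u(y,r(y)),\quad i\geq0.$$
\item There is a measurable partition $\xi$, refined by $F^{-1}\xi$, such that for almost every $y$ the atom $\xi(y)$ is contained in $W^u(y)$ and contains a neighbourhood of $y$ in $W^u(y)$. It satisfies $H_\mu(F^{-1}\xi\,|\,\xi)=Lh$.
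\end{enumerate}
\end{theorem}

We take $r(y)$ so small that $B^u(y,r(y))$ and its backward iterates lie in $K'$, in the region where $F$ is holomorphic. The tangent space at each point of this ball consists of the vectors that are exponentially contracted by $DF^{-i}$, and so it is complex. Hence the ball is a complex submanifold of dimension $k$.

Let $\mu_z$ be the conditional measure on $\xi(z)$, and set $I(z)=-\log\mu_z((F^{-1}\xi)(z))$. Then $-\log\mu_z((F^{-s}\xi)(z))=\sum_{i<s}I(F^iz)$, and $\int I\,d\mu=Lh$. Birkhoff's theorem gives
\begin{equation}\lim_{s\to\infty}-\frac1s\log\mu_z\big((F^{-s}\xi)(z)\big)=Lh\qquad\text{for almost every }z.\label{SMB}\end{equation}

\section{The propagation of smallness along a trajectory}

\subsection{The cost of propagation}
For $M\geq M_0$, let $\mathcal P_M$ be the set of polynomials on $\C^n$ which are bounded by $1$ on $\{|x|\leq M\}$. For $z\in K'$ and $P\in\mathcal P_M$, put
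$$[P]_z=\max_{|t|\leq\delta}|P(\varphi_t(z))|\leq1.$$

\begin{definition}
Suppose that the real trajectory of $z$ stays in $K'$ during $[0,T]$. We let $A_M(z,T)$ be the smallest $a\geq0$ such that
\begin{equation}[P]_{\varphi_T(z)}\leq\big([P]_z\big)^{\exp(-a)}\qquad\text{for all }P\in\mathcal P_M.\label{def:A}\end{equation}
\end{definition}

This number is nonincreasing in $M$. Composing two inequalities \eqref{def:A} gives
\begin{equation}A_M(z,T+T')\leq A_M(z,T)+A_M(\varphi_T(z),T').\label{subadd}\end{equation}
Hadamard's theorem for the circles of radii $\delta$, $2\delta$ and $4\delta$ gives $A_M(z,T)\leq\log2$ when $T\leq\delta$. Therefore $A_M(z,T)\leq C_0(T+1)$, with $C_0$ depending only on $\delta$.

We want a cost which also controls the nearby trajectories. Given $T$, take $j\geq M_0$ so large that the trajectories starting within $1/j$ of $K$ stay in $K'$ during $[0,T]$. For $z\in K$, set
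$$a_j(z,T)=\sup_{|z'-z|<1/j}A_j(z',T),\qquad a(z,T)=\lim_{j\to\infty}a_j(z,T).$$
The function $a_j(\cdot,T)$ is lower semicontinuous, and it decreases with $j$. So $a(\cdot,T)$ is a Borel function bounded by $C_0(T+1)$. By \eqref{subadd} and the continuity of $\varphi_T$,
\begin{equation}a(z,T+T')\leq a(z,T)+a(\varphi_T(z),T').\label{subadd2}\end{equation}

\subsection{Comparison with the Green function}

\begin{proposition}\label{prop:green}
Let $z\in K$ with $X(z)\neq0$, and let $g$ be the Green function of $\Sigma_z$. There is a constant $C_z$ such that, for all $T>0$,
$$a(z,T)\leq\log^+\frac1{g(c(0),c(T))}+C_z.$$
In particular $a(z,T)$ is bounded if $\Sigma_z$ is parabolic.
\end{proposition}

\begin{proof}
Write $D(s,r)=c(\{|t-s|\leq r\})$ and $D_0=D(0,\delta/2)$. Take a smoothly bounded domain $\Omega$ as in Lemma~\ref{lem:stab}, and $M\geq M_0$ with $M>1+\sup_\Omega|\Pi|$. Let $z'$ be so close to $z$ that $|\Pi'|\leq M$ on $\Omega$ and $|e|<\delta/2$ on $R$.

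Let $P\in\mathcal P_M$, and write $[P]_{z'}=e^{-b}$. If $b=0$, or if $b=\infty$ (so that $P$ vanishes along the solution), then \eqref{def:A} holds for every $a$. Otherwise the function
$$v=-\frac1b\log|P\circ\Pi'|$$
is superharmonic and nonnegative on $\Omega$, and $v\geq1$ on $D_0$. By Rouch\'e's theorem, each point $\varphi_t(z')$ with $|t-T|\leq\delta$ belongs to $\Pi'(D(T,2\delta))$. Hence
\begin{equation}[P]_{\varphi_T(z')}\leq\big([P]_{z'}\big)^{\theta},\qquad\text{where }\theta=\min_{D(T,2\delta)}v.\label{theta}\end{equation}
We bound $\theta$ from below, independently of $P$ and $z'$.

Suppose first that $D(T,3\delta)$ meets $D_0$, say $c(t_1)=c(t_2)$ with $|t_1-T|\leq3\delta$ and $|t_2|\leq\delta/2$. Then $c(t_1+t)=c(t_2+t)$ for $|t|\leq5\delta$, so that $D(T,2\delta)\subset D(0,6\delta)$. The minimum principle for $v\circ c$ on the annulus $\delta/2<|t|<8\delta$ gives $\theta\geq\log(4/3)/\log16>1/10$.

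Suppose now that $D(T,3\delta)$ does not meet $D_0$. Let $u_\Omega$ be the harmonic measure of $D_0$ in $\Omega$, that is, the infimum of the nonnegative superharmonic functions which are at least $1$ on $D_0$. We have $v\geq u_\Omega$, and $u_\Omega$ is harmonic outside $D_0$. Harnack's inequality for $u_\Omega\circ c$ gives $\theta\geq u_\Omega(c(T))/5$.

Since these bounds hold for all $z'$ near $z$ and all large $M$, it follows from \eqref{theta} that $a(z,T)\leq\log10$ in the first case, and $a(z,T)\leq\log\big(5/u_\Omega(c(T))\big)$ in the second.

It remains to let $\Omega$ exhaust $\Sigma_z$. If $\Sigma_z$ is parabolic, then $u_\Omega$ increases to $1$. If not, let $G<\infty$ be the supremum of $g(c(0),\cdot)$ outside $D_0$. By the maximum principle $g_\Omega(c(0),\cdot)\leq Gu_\Omega$ outside $D_0$, and $g_\Omega$ increases to $g$. We can thus take $C_z=\log10+\log^+G$.
\end{proof}

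\section{Counting the sheets of an unstable manifold}

\subsection{An auxiliary polynomial}
Let $\Delta$ be the unit polydisk of $\C^k$. The next lemma says that if smallness propagates well, then the image of a $(k+1)$-dimensional polydisk under the flow cannot cover a fixed polydisk many times.

\begin{lemma}\label{lem:count}
Suppose given
\begin{itemize}
\item numbers $M\geq M_0$, $T>0$ and $a\geq0$, and a holomorphic map $\iota:2\Delta\to K'$;
\item a coordinate projection $\pi:\C^n\to\C^{k+1}$, and a polydisk $B\subset\C^{k+1}$ with centre $\zeta_0$ and radius $r\leq1$;
\item holomorphic maps $w_i:B\to\Delta$ and $t_i:B\to\{|t|<\delta\}$, $i=1,\dots,m$, such that the points $w_i(\zeta_0)$ are distinct.
\end{itemize}
Assume that for all $i$ and all $\zeta\in B$, the trajectory of $z=\iota(w_i(\zeta))$ stays in $K'$ during $[0,T]$, and satisfies
$$A_M(z,T)\leq a,\qquad \pi\big(\varphi_{t_i(\zeta)}(\varphi_T(z))\big)=\zeta.$$
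Then
\begin{equation}m\leq(Ce^a)^{k+1},\qquad\text{where }C=(k+1)\log_2\frac{4(1+M+|\zeta_0|)}{r}.\label{count}\end{equation}
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ on $\C^k$, with $|\ell|\leq1$ on $2\Delta$, which takes distinct values at the points $w_i(\zeta_0)$. Let $d$ be a large integer, and consider the polynomials
$$P(w,x)=\sum_{l=0}^{m-1}\ell(w)^l\,p_l(\pi(x)-\zeta_0),$$
where each $p_l$ has degree at most $d$ in each of its $k+1$ variables. There are $m(d+1)^{k+1}$ coefficients. Put $Q=\lfloor m^{1/(k+1)}d\rfloor$, so that $Q^{k+1}<m(d+1)^{k+1}$. We can then choose the $p_l$, not all zero, so that the function
$$\Phi(w,t)=P\big(w,\varphi_t(\iota(w))\big),\qquad w\in2\Delta,\quad|t|<2\delta,$$
has no term in its Taylor series at the origin with all $k+1$ exponents less than $Q$. We normalize the largest coefficient of the $p_l$ to have modulus $1$.

\smallskip\noindent\emph{The polynomial is small at time $0$.} For $w\in2\Delta$ and $|x|\leq M$ we have
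$$|P(w,x)|\leq N:=m(d+1)^{k+1}(1+M+|\zeta_0|)^{(k+1)d}.$$
In particular $|\Phi|\leq N$, and Cauchy's estimates give
$$|\Phi(w,t)|\leq N\varepsilon\quad\text{for }w\in\Delta,\ |t|\leq\delta,\qquad\text{where }\varepsilon=(k+1)2^{k+1-Q}.$$

\smallskip\noindent\emph{It is small on each sheet at time $T$.} Fix $i$ and $\zeta$, and let $w=w_i(\zeta)$. The polynomial $P(w,\cdot)/N$ belongs to $\mathcal P_M$, and $[P(w,\cdot)/N]_{\iota(w)}\leq\varepsilon$. By \eqref{def:A},
\begin{equation}\Big|\sum_{l=0}^{m-1}\ell(w_i(\zeta))^l\,p_l(\zeta-\zeta_0)\Big|\leq N\varepsilon^{\exp(-a)},\qquad i=1,\dots,m,\quad\zeta\in B.\label{sheets}\end{equation}

\smallskip\noindent\emph{Its coefficients are therefore small.} Let $V(\zeta)$ be the Vandermonde determinant of the numbers $\ell(w_i(\zeta))$. It is holomorphic on $B$, it does not depend on $d$, and $V(\zeta_0)\neq0$. Cramer's rule applied to \eqref{sheets} gives, for each $l$,
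$$|V(\zeta)\,p_l(\zeta-\zeta_0)|\leq m!\,N\varepsilon^{\exp(-a)}.$$
Take logarithms, and average over the torus with centre $\zeta_0$ and radius $r/2$. The mean of $\log|V|$ is at least $\log|V(\zeta_0)|$. By Mahler's inequality \cite{Ma}, each coefficient of a polynomial $p$ of degree at most $d$ in each of $k+1$ variables is at most $2^{(k+1)d}$ times the geometric mean of $|p|$ on the unit torus. Applying this, after rescaling, to the $p_l$ which has a coefficient of modulus $1$, we obtain
$$1\leq\Big(\frac4r\Big)^{(k+1)d}\,\frac{m!\,N\varepsilon^{\exp(-a)}}{|V(\zeta_0)|}.$$
Now take logarithms, divide by $d$, and let $d\to\infty$ with all the other data fixed. The result is
$$e^{-a}\,m^{1/(k+1)}\log2\leq(k+1)\log\frac{4(1+M+|\zeta_0|)}r,$$
which is \eqref{count}.
\end{proof}

The constant $C$ does not depend on $T$, nor on the distances between the sheets. These distances will be exponentially small, but they enter only through $V(\zeta_0)$, which disappears in the limit $d\to\infty$.

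\subsection{Entropy produces many sheets}

\begin{proposition}\label{prop:entropy}
Let $\mu$ be an ergodic probability measure on $K$, with entropy $h>0$ and $k$ positive Lyapunov exponents. Then, for almost every $z$,
$$\liminf_{T\to+\infty}\frac{a(z,T)}T\geq\frac h{k+1}.$$
\end{proposition}

\begin{proof}
Choose $t_0>0$ such that $\varphi_L$ is ergodic for every positive multiple $L$ of $t_0$. By \eqref{subadd2} and Kingman's theorem, for almost every $z$ the ratio $a(z,L)/L$ converges along these multiples to
$$\alpha=\inf_{L}\frac1L\int a(\cdot,L)\,d\mu.$$
For $T\in(L-t_0,L]$ we have $a(z,T)\geq a(z,L)-C_0(t_0+1)$. So the lower limit in the statement is at least $\alpha$, and it suffices to prove that $h\leq(k+1)\alpha$.

Fix $\eta>0$. Choose $L$, and then $j$, so that the function $b=a_j(\cdot,L)$ satisfies $\int b\,d\mu<(\alpha+\eta)L$. Put $M=j$ and $F=\varphi_L$, and take $\xi$ as in Theorem~\ref{thm:LY}.

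\smallskip\noindent\emph{The target polydisk.} For almost every $y$, the vector $DF^{-i}X(y)=X(F^{-i}y)$ does not tend to zero, by recurrence. Hence $X(y)\notin E^u(y)$, and the map $(y',t)\mapsto\varphi_t(y')$, with $y'\in W^u(y)$, is an immersion at $(y,0)$. Its composition with a suitable coordinate projection to $\C^{k+1}$ is locally invertible. We may choose all constants, centres and radii to be rational, which leaves only countably many possibilities. So there exist a set $\Lambda$ of positive measure, constants $r_0>0$ and $C_1\geq1$ with $C_1r_0<1/j$, a coordinate projection $\pi$, and a polydisk $B$ of radius at most $1$, such that for all $y\in\Lambda$:
\begin{itemize}
\item[(a)] $r(y)\geq2r_0$, $C(y)\leq C_1$ and $B^u(y,2r_0)\subset\xi(y)$;
\item[(b)] there are holomorphic maps $v_y:B\to B^u(y,r_0)$ and $t_y:B\to\{|t|<\delta\}$ with $\pi\big(\varphi_{t_y(\zeta)}(v_y(\zeta))\big)=\zeta$.
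\end{itemize}

\smallskip\noindent\emph{The source polydisk.} By Birkhoff's theorem and \eqref{SMB}, almost every $z$ visits $\Lambda$ under $F$ with frequency $\mu(\Lambda)$, and satisfies, for all large $s$,
\begin{equation}\sum_{i<s}b(F^iz)\leq(\alpha+2\eta)Ls,\qquad\mu_z\big((F^{-s}\xi)(z)\big)\leq e^{-(h-\eta)Ls}.\label{typical}\end{equation}
Choose $x$ such that $\mu_x$-almost every $z$ has these properties, has a local unstable manifold as in Theorem~\ref{thm:LY}, and satisfies $\mu_z=\mu_x$. These points lie in $W^u(x)$, and countably many small complex polydisks of $W^u(x)$ cover them. We can therefore find a holomorphic embedding $\iota$ of $2\Delta$ onto an open subset of $W^u(x)$ contained in $K'$, an integer $s_0$, and a set $E\subset\iota(\frac12\Delta)$ of such points, with $\mu_x(E)>0$, on which \eqref{typical} holds for all $s\geq s_0$.

Integrating the frequency of visits over $E$, we find infinitely many $s$ such that
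$$\mu_x(E\cap F^{-s}\Lambda)\geq\kappa:=\tfrac12\mu(\Lambda)\mu_x(E).$$
Fix a large $s$ of this kind, and put $T=Ls$.

\smallskip\noindent\emph{The sheets.} By \eqref{typical}, we can choose points $z_1,\dots,z_m$ of $E\cap F^{-s}\Lambda$ in distinct atoms of $F^{-s}\xi$, with
\begin{equation}m\geq\kappa\,e^{(h-\eta)T}.\label{many}\end{equation}
The points $y_i=F^sz_i$ belong to $\Lambda$, and lie in distinct atoms of $\xi$. By (a), the balls $B^u(y_i,r_0)$ are disjoint. Their preimages $D_i=F^{-s}B^u(y_i,r_0)$ are then disjoint as well. Each $D_i$ lies within distance $C_1r_0e^{-\lambda s}$ of $z_i$ in $W^u(x)$, and hence in $\iota(\Delta)$ when $s$ is large.

If $z\in D_i$, then $|F^lz-F^lz_i|\leq C_1r_0<1/j$ for $0\leq l\leq s$. So the trajectory of $z$ stays in $K'$ during $[0,T]$, and $A_M(F^lz,L)\leq b(F^lz_i)$ for $l<s$. By \eqref{subadd} and \eqref{typical},
$$A_M(z,T)\leq(\alpha+2\eta)T.$$
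Thus Lemma~\ref{lem:count} applies with $a=(\alpha+2\eta)T$, $w_i=\iota^{-1}\circ F^{-s}\circ v_{y_i}$ and $t_i=t_{y_i}$. Together with \eqref{many} it gives
$$\kappa\,e^{(h-\eta)T}\leq C^{k+1}e^{(k+1)(\alpha+2\eta)T},$$
where $\kappa$ and $C$ do not depend on $s$. Letting $s\to\infty$, and then $\eta\to0$, we get $h\leq(k+1)\alpha$.
\end{proof}

\section{The conformal type of a chaotic solution}

\subsection{The decay theorem}

\begin{theorem}\label{thm:main}
Suppose given
\begin{itemize}
\item a holomorphic vector field $X$ on an open subset $U$ of $\C^n$;
\item a probability measure $\mu$ with compact support in $U$, invariant and ergodic for the real flow of $X$, with entropy $h>0$ and $k$ positive Lyapunov exponents.
\end{itemize}
Then, for $\mu$-almost every $z$, the holonomy covering $\Sigma_z$ of the complex leaf through $z$ is not parabolic, and its Green function satisfies
$$\limsup_{T\to+\infty}\frac1T\log g_{\Sigma_z}\big(c_z(0),c_z(T)\big)\leq-\frac h{k+1}.$$
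\end{theorem}

\begin{proof}
Take for $K$ the support of $\mu$. By Propositions~\ref{prop:green} and~\ref{prop:entropy}, for almost every $z$,
$$\liminf_{T\to+\infty}\frac1T\log^+\frac1{g_{\Sigma_z}(c_z(0),c_z(T))}\geq\frac h{k+1}>0.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:parabolic}
Suppose that for each $z\in K$ with $X(z)\neq0$, there exist a parabolic Riemann surface $S$ and a nonconstant holomorphic map $S\to L_z$ which sends every loop to a loop with trivial holonomy. Then the real flow has zero topological entropy on $K$.
\end{corollary}

\begin{proof}
The map lifts to $\Sigma_z$, which is therefore parabolic. By Theorem~\ref{thm:main}, no ergodic measure on $K$ has positive entropy. We conclude by the variational principle.
\end{proof}

\subsection{Finitely branched solutions}
Let $S_z$ be the Riemann surface of the solution $t\mapsto\varphi_t(z)$. Its points are the germs obtained by continuing this solution, with values in $U$, along paths of $\C$. It comes with a projection $\tau:S_z\to\C$ to the time plane.

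\begin{definition}
The solution has \emph{at most $q$ branches} if each fibre of $\tau$ has at most $q$ points. It has \emph{negligible singularities} if there is a closed set $Z\subset\C$ of capacity zero such that $\tau:\tau^{-1}(\C\setminus Z)\to\C\setminus Z$ is a covering map.
\end{definition}

The set $Z$ may depend on $z$ in any way, and the solution may have any behaviour near it. Poles, algebraic branch points, essential singularities and their points of accumulation are all allowed. If $X$ is a rational vector field and $U$ is the complement of its poles, then the isolated times at which the solution meets these poles can be included in $Z$.

\begin{theorem}\label{thm:branches}
Suppose that
\begin{itemize}
\item the solutions starting in $K$ have negligible singularities;
\item for some $q$, the solutions starting in a neighbourhood of $K$ have at most $q$ branches.
\end{itemize}
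Then the real flow has zero topological entropy on $K$.
\end{theorem}

\begin{proof}
This follows from Corollary~\ref{cor:parabolic} and Lemma~\ref{lem:finite} below.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $X(z)\neq0$. Suppose that the solution through $z$ has negligible singularities, and that all the solutions starting near $z$ have at most $q$ branches. Then $S_z$ has a finite covering $S$ which is parabolic, and such that the natural map $S\to L_z$ sends every loop to a loop with trivial holonomy.
\end{lemma}

\begin{proof}
The surface $S_z$ contains a finite covering of $\C\setminus Z$, so it is parabolic. Consider a loop in $S_z$ based at the initial germ. Continuing the nearby solutions along its projection to the time plane gives a germ of biholomorphism $f$ of $(\C^n,z)$. These germs form a group $\Gamma$, a quotient of $\pi_1(S_z)$, and the loop has trivial holonomy whenever $f$ is the identity.

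For $z'$ near $z$, the point $f(z')$ is the value at $t=0$ of a branch of the solution through $z'$. If $\Gamma$ contained $q+1$ distinct germs, they would take distinct values at a generic $z'$, which would give $q+1$ branches. So $\Gamma$ is finite, and we take for $S$ the corresponding covering of $S_z$.
\end{proof}

\section{Ramifications}

By the Smale-Birkhoff theorem, a transverse homoclinic orbit to a hyperbolic periodic orbit produces a compact invariant set of positive entropy. So Theorem~\ref{thm:branches} applies to any real analytic system in which such an orbit has been found, for instance on an energy level of a Hamiltonian system. Near the resulting horseshoe, either the number of branches of the solutions is unbounded, or some solution has singularities which are not negligible. Likewise, the Lorenz attractor carries an ergodic physical measure of positive entropy \cite{Tu}, \cite{APPV}, and \eqref{main} holds for it with $k=1$.

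The hypothesis of Corollary~\ref{cor:parabolic} concerns only the foliation, and not the time variable. It therefore also covers systems with infinitely branched solutions.

\begin{corollary}
Suppose that all the solutions of $X$ have negligible singularities and at most $q$ branches. Let $f$ be any holomorphic function on $U$. Then the real flow of $fX$ has zero topological entropy on each of its compact invariant sets.
\end{corollary}

\begin{proof}
Let $f(z)X(z)\neq0$, and let $S\to L_z$ be given by Lemma~\ref{lem:finite}. The pull-back of $f$ vanishes on a discrete subset of $S$. The complement of this subset is parabolic, and it maps into the leaf of $fX$ through $z$. The holonomy is the same for $X$ and for $fX$, so Corollary~\ref{cor:parabolic} applies to $fX$.
\end{proof}

This is more than a reparametrization of the real flow: when $f$ is not real, the real trajectories of $fX$ and of $X$ are different curves in the leaves.

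For a smooth invariant measure, the holonomy plays no role, and the entropy can be read from the exponents.

\begin{corollary}
Suppose that $X$ is real on $U\cap\R^n$, and that its flow preserves an absolutely continuous probability measure $\nu$ with compact support in $U\cap\R^n$. Let $k(z)$ be the number of positive Lyapunov exponents at $z$, and $\chi(z)$ their sum. Then, for $\nu$-almost every $z$ with $\chi(z)>0$, the leaf $L_z$ itself satisfies
$$\limsup_{T\to+\infty}\frac1T\log g_{L_z}\big(z,\varphi_T(z)\big)\leq-\frac{\chi(z)}{k(z)+1}.$$
In particular, almost every solution whose Riemann surface $S_z$ is parabolic has no positive Lyapunov exponent.
\end{corollary}

\begin{proof}
By Pesin's formula \cite{Pe} and Ruelle's inequality, almost every ergodic component of $\nu$ has entropy equal to its value of $\chi$. The conclusion of Proposition~\ref{prop:entropy} is a Borel condition on $z$, so it holds $\nu$-almost everywhere with $h=\chi(z)$ and $k=k(z)$. We then apply Proposition~\ref{prop:green}.

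It remains to see that $\Sigma_z=L_z$ almost everywhere. A countable atlas of flow boxes gives countably many holonomy maps with connected domains. A leaf with nontrivial holonomy passes, in each box that it meets, through a fixed point of one of these maps which is not the identity. So these leaves lie in a countable union of proper analytic subsets of domains of $\C^n$, and this union meets $\R^n$ in a null set. The last assertion follows by using the map $S_z\to L_z$.
\end{proof}

We end with a chaotic polynomial system whose solutions do not branch at all. It is Ramanujan's system for the Eisenstein series, with a constant term added.

\begin{example}\label{ex:modular}
Consider on $\C^3$ the quadratic system
\begin{equation}\dot x_1=\frac{x_1^2-x_2}{12}-3,\qquad\dot x_2=\frac{x_1x_2-x_3}3,\qquad\dot x_3=\frac{x_1x_3-x_2^2}2.\label{modular}\end{equation}
Let $\gamma=\left(\begin{smallmatrix}a_1&a_2\\b_1&b_2\end{smallmatrix}\right)\in SL(2,\C)$, and put
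$$\omega=ie^t,\qquad u=b_1\omega+b_2,\qquad\sigma=-2\pi e^t.$$
It follows from Ramanujan's identities for $E_2$, $E_4$, $E_6$ (see \cite{Za}) that
$$x_1=6+\sigma\Big(\frac{E_2(\gamma\omega)}{u^2}-\frac{6b_1}{\pi iu}\Big),\qquad x_2=\sigma^2\,\frac{E_4(\gamma\omega)}{u^4},\qquad x_3=\sigma^3\,\frac{E_6(\gamma\omega)}{u^6}$$
is a solution of \eqref{modular} wherever $\mathrm{Im}(\gamma\omega)>0$. This solution is single-valued, and the boundary of its domain is a natural boundary. It does not change when $\gamma$ is multiplied on the left by an element of $SL(2,\Z)$.

When $\mathrm{Im}(\gamma i)>0$, let $Y(\gamma)\in\C^3$ be the value of the solution at $t=0$. The coordinates $x_2$ and $x_3$ of $Y(\gamma)$ determine the lattice spanned by $a_1i+a_2$ and $b_1i+b_2$. Once this basis is fixed, $x_1$ determines $b_1$, and the condition $\det\gamma=1$ then determines $\gamma$. So $Y$ is locally biholomorphic, and it embeds $SL(2,\Z)\backslash SL(2,\R)$ in $\C^3$. Moreover
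$$\varphi_s(Y(\gamma))=Y\big(\gamma\cdot\mathrm{diag}(e^{s/2},e^{-s/2})\big).$$
Hence \eqref{modular} contains the geodesic flow of the modular surface, with Lyapunov exponents $1,0,-1$. The geodesics coded by continued fractions with bounded partial quotients \cite{Se} form compact invariant sets. The entropy of such a set is the Hausdorff dimension of the corresponding set of continued fractions, which tends to $1$ as the bound grows \cite{Ja}. All the solutions starting near these sets have a single branch. Thus the hypothesis of negligible singularities cannot be removed from Theorem~\ref{thm:branches}.
\end{example}

\begin{remark}
In Example~\ref{ex:modular}, the solution attached to a real matrix $\gamma$ is holomorphic in the strip $|\mathrm{Im}\,t|<\pi/2$. Comparing with the Green function of this strip gives
$$g_{\Sigma_z}\big(c_z(0),c_z(T)\big)\geq-\log\tanh(T/2)\geq2e^{-T}.$$
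Here $k=1$, and $h$ can be arbitrarily close to $1$. So for $k=1$ the rate $h/2$ of Theorem~\ref{thm:main} cannot be replaced by a multiple of $h$ larger than $h$ itself. We do not know whether $h/(k+1)$ can be replaced by $h/k$ in general. The extra dimension in our count is that of the time variable in Lemma~\ref{lem:count}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} L. Ahlfors and L. Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.

\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. Pujals and M. Viana, \emph{Singular-hyperbolic attractors are chaotic}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2431--2485.

\bibitem{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{BDP} T. Bountis, L. Drossos and I. C. Percival, \emph{Non-integrable systems with algebraic singularities in complex time}, J. Phys. A \textbf{24} (1991), 3217--3236.

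\bibitem{CGSS} F. Calogero, D. G\'omez-Ullate, P. M. Santini and M. Sommacal, \emph{Towards a theory of chaos explained as travel on Riemann surfaces}, J. Phys. A \textbf{42} (2009), 015205.

\bibitem{CTW} Y. F. Chang, M. Tabor and J. Weiss, \emph{Analytic structure of the H\'enon-Heiles Hamiltonian in integrable and nonintegrable regimes}, J. Math. Phys. \textbf{23} (1982), 531--538.

\bibitem{Ch} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. \textbf{1135}, Springer, 1985, 52--100.

\bibitem{De} J.-P. Demailly, \emph{Un exemple de fibr\'e holomorphe non de Stein \`a fibre $\C^2$ ayant pour base le disque ou le plan}, Invent. Math. \textbf{48} (1978), 293--302.

\bibitem{Fi} B. Fiedler, \emph{Real chaos and complex time}, arXiv:2310.08136.

\bibitem{GT} A. Goriely and M. Tabor, \emph{The role of complex-time singularities in chaotic dynamics}, Regul. Chaotic Dyn. \textbf{3} (1998), no.~3.

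\bibitem{Ja} V. Jarn\'{\i}k, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

\bibitem{Ko} S. Kowalevski, \emph{Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe}, Acta Math. \textbf{12} (1889), 177--232.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, Part I}, Ann. of Math. \textbf{122} (1985), 509--539.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. \textbf{290} (1991), 689--712.

\bibitem{Ma} K. Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem{Ne} S. Newhouse, \emph{Entropy and volume}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 283--299.

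\bibitem{Pe} Ya. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys \textbf{32} (1977), no.~4, 55--114.

\bibitem{PS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{RDG} A. Ramani, B. Dorizzi and B. Grammaticos, \emph{Painlev\'e conjecture revisited}, Phys. Rev. Lett. \textbf{49} (1982), 1539--1541.

\bibitem{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem{Se} C. Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. (2) \textbf{31} (1985), 69--80.

\bibitem{Sk} H. Skoda, \emph{Fibr\'es holomorphes \`a base et \`a fibre de Stein}, Invent. Math. \textbf{43} (1977), 97--107.

\bibitem{TW} M. Tabor and J. Weiss, \emph{Analytic structure of the Lorenz system}, Phys. Rev. A \textbf{24} (1981), 2157--2167.

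\bibitem{Tu} W. Tucker, \emph{A rigorous ODE solver and Smale's 14th problem}, Found. Comput. Math. \textbf{2} (2002), 53--117.

\bibitem{VS} D. Viswanath and S. \c{S}ahuto\u{g}lu, \emph{Complex singularities and the Lorenz attractor}, SIAM Review \textbf{52} (2010), 294--314.

\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\bibitem{Zi} S. L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\end{thebibliography}
\end{document}
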